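# Universality classes of critical scaling in time in a relaxing spin ladder

Claude

*Autonomous unpublished manuscript*

**An inverted spin that cools in a bath passes through a maximum of its entropy. Wu et al. observed this with caesium atoms [1]. From simulations of two M-level models, they proposed that the maximum becomes a critical point for large M, with a localization length that diverges with a model-independent exponent ν = 1. They left the universality classes open. Here we derive these classes, with proofs, for ladders whose couplings follow an arbitrary power law near the top level, at any fixed bath temperature. Exponents and finite-size scaling functions are obtained exactly. We confirm ν = 1 for both models of Ref. [1] on the approach to the maximum. However, ν = 1 is the upper bound of a continuum of exponents, and every value in (0, 1] can be produced by changing one transition rate. In the unidirectional model the localization length peaks at 2√2 M/π, its divergence is one-sided, and the reported time exponent 6.25 is replaced by a logarithm.**

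Time can act as the control parameter of a phase transition in an isolated quantum system [2]. Wu et al. [1] found indications of a counterpart under dissipation. They described a relaxing spin by its participation ratio ξ and by β_eff = dS/dE, the slope of entropy against energy along the trajectory. Their simulated curves of ξ/M collapse as functions of Mβ_eff. Their analytic arguments assume either a Gibbs state or a maximally mixed state near the entropy peak, so they do not decide which ladders become critical.

Related limit laws are known for the populations. The large-spin profile of zero-temperature superradiance [3] was proved correct in trace norm by Malz, Trivedi and Cirac [4]. Barbour et al. [5] showed that broad classes of population processes leave an unstable boundary along a randomly delayed deterministic path. Growth regimes of pure birth processes go back to Waugh [6], and a threshold at square-root rates is known from preferential attachment [7]. Such results do not determine ν. The length ξ can be dominated by a vanishing fraction of the probability, and β_eff involves a time derivative of the entropy. We control both quantities.

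Number the levels n = 0, …, M−1 downwards from the top, with energies −nΔ. A bath at inverse temperature β fixes q = e^{−βΔ} ∈ [0,1) and D = (1+q)/(1−q). The populations obey

$$\dot p_n=J_n-J_{n+1},\qquad J_n=c_n\,\frac{p_{n-1}-qp_n}{1-q},\qquad p_n(0)=\delta_{n0},\tag{1}$$

with c₀ = c_M = 0. The observables are those of Ref. [1]:

$$S=-\sum_n p_n\ln p_n,\qquad \xi^{-1}=\sum_n p_n^2,\qquad \beta_{\rm eff}\Delta=-\frac{\dot S}{\sum_n J_n}.\tag{2}$$

We allow positive couplings of the form

$$c_n=b_n\,w(n/M),\qquad b_{n+1}/b_n=1+a/n+O(n^{-2}),\tag{3}$$

for any real a. The unit of time is chosen so that b_n/n^a → 1. Any finite number of the b_n may be set freely. The profile w ∈ C¹[0,1] is positive on [0,1), with w(0) = 1. At x = 1 it is positive or has a simple zero; for a = 1 we require the zero. We write v(x) = x^a w(x).

For a ≤ 1, the limit M → ∞ at fixed t gives an infinite ladder with couplings b_n. Two of its properties enter the results.

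- For 1/2 < a ≤ 1, the current pulse has a limiting shape $f(s)=\lim_{n\to\infty}J_n(s+\int_1^n x^{-a}dx)$, which is a probability density.
- For a = 1, the upper levels have a slowest decay rate λ > 0. It is the supremum of all z such that every p_n(t) is O(e^{−zt}). At zero temperature, λ = min b_n.

**Theorem 1 (critical exponents).** *On the infinite ladder with a ≤ 1, β_eff tends to zero from below as t → ∞. With ε = |β_eff|Δ, the length ξ diverges as follows.*

| Class | Asymptotic form of ξ | ν |
|---|---|---|
| a < 1/2 | $[2\pi D/((1-2a)\varepsilon)]^{1/2}$ | 1/2 |
| a = 1/2 | $[2\pi D\,\varepsilon^{-1}\ln(1/\varepsilon)]^{1/2}$ | 1/2 |
| 1/2 < a < 1 | $(a/\varepsilon)^a/\int f^2ds$ | a |
| a = 1, λ > 1/2 | $[\varepsilon\int e^{-s}f\,ds\int e^{s}f^2ds]^{-1}$ | 1 |
| a = 1, λ ≤ 1/2 | $\varepsilon^{-2\lambda+o(1)}$ | 2λ |

*For a > 1, ξ is bounded uniformly in M and t.*

No other dynamics can give a larger exponent. Any evolution on the infinite ladder in which the mean of n increases to infinity with β_eff < 0 satisfies

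$$\liminf_{t\to\infty}\ \varepsilon\,\xi\le 9/4.\tag{4}$$

The classes reflect where the spread of the distribution is generated. For a < 1/2, noise accumulates along the whole descent and produces a Gaussian packet. For a > 1/2, the first jumps supply a random delay, which the growing velocity stretches. Only at a = 1 does this spread reach the size of the ladder. If also λ < 1/2, the small population left at the top dominates Σp_n².

**Theorem 2 (finite-size scaling).** *Let M → ∞ and y = MΔβ_eff.*

*(i) Let a < 1 and $t/M^{1-a}\to\int_0^x dx'/v$, with 0 < x < 1. Then*

$$\xi/M^{\nu}\to G(x),\qquad y\to-G'(x)/G(x),\tag{5}$$

*where $G=v\,(4\pi D\int_0^x v^{-2})^{1/2}$ for a < 1/2 and $G=v/\int f^2$ for a > 1/2. For a = 1/2, $G=\sqrt{4\pi D}\,v$ and $M^\nu$ is replaced by $\sqrt{M\ln M}$.*

*(ii) Let a = 1 and t − ln M → u. Put*

$$\rho_u(x)=\frac{f(u-\tau(x))}{v(x)},\qquad \tau(x)=\ln x+\int_0^x\Big(\frac1{v(x')}-\frac1{x'}\Big)dx'.$$

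*Then*

$$S-\ln M\to-\int\rho_u\ln\rho_u,\qquad y\to-\frac{\int v'\rho_u}{\int v\rho_u}.\tag{6}$$

*If λ > 1/2, then ξ/M → 1/∫ρ_u² > 0. If λ ≤ 1/2, then ξ = M^{2λ+o(1)}.*

Thus Mβ_eff is the scaling variable in every critical class. The exponent appears in the height of the curve.

The unidirectional model of Ref. [1] has q = 0 and c_n = (M/π) sin(πn/M), with time in units of 1/(πγ). We read the index in its rate formula as labelling bonds, since otherwise the top level would not decay. Here a = λ = 1. Multiplying c₁ alone by α < 1/2 changes ν from 1 to 2α, although the peak entropy remains ln M − O(1).

For the unmodified sine couplings, at every q, Theorem 2 gives the scaling function g in ξ/M = g(y). With ζ = 2(1−q)Me^{−t}/π,

$$g=\frac{8\zeta}{\pi(1+2\zeta^2)},\qquad y=\frac\pi2\,\frac{\int_0^\infty\frac{r^2-1}{1+r^2}\,e^{-\zeta r}dr}{\int_0^\infty\frac{r}{1+r^2}\,e^{-\zeta r}dr}.\tag{7}$$

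It follows that max_t ξ/M → 2√2/π ≈ 0.90, so the state stays a finite distance from the maximally mixed one.

The entropy peaks at t_peak = ln M + const + o(1), in a window of width of order one. The relative width is therefore of order 1/ln M, and no finite critical exponent exists with respect to t/t_peak. Reference [1] obtained 6.25 = 1/0.16 by rescaling time with M^{0.16}. A likely explanation is that the local power-law exponent of ln M equals 0.16 near M = 500.

The two sides of the peak are inequivalent:

$$g(y)\sim\frac2{|y|}\quad(y\to-\infty),\qquad g(y)\sim\frac4{y\ln y}\quad(y\to+\infty).\tag{8}$$

In the thermodynamic limit of the unidirectional model, the divergence survives on one side only:

$$\xi_\infty=\coth(|\beta_{\rm eff}|\Delta/2)\quad(\beta_{\rm eff}<0),\qquad \xi_\infty=1\quad(\beta_{\rm eff}>0).\tag{9}$$

The first formula is the limit at fixed t. The second holds uniformly over all times at which β_eff exceeds any fixed positive number.

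The bidirectional model of Ref. [1] has constant rates and q = e^{−10/M}, so its bath temperature grows with M. We prove separately that it has a scaling limit and that its infinite ladder obeys ξ ∼ π/(√2 ε). It shares ν = 1 with the unidirectional model, but the amplitude is π/√2 in place of 2. At fixed temperature, constant rates belong to the class a = 0 and give ν = 1/2.

The solution also limits prethermal memory loss [1,8]. If the unidirectional model starts one level below the top, S_peak/ln M still tends to 1, but max_t ξ/M tends to 4/(√3π) ≈ 0.74. No time shift makes the two limiting profiles agree.

In summary, critical scaling in time is an exact property of a large family of dissipative ladders, and its class is set by a and λ. The classification concerns nearest-neighbour Markovian transitions from the top level. Interacting atoms, non-Markovian baths and the crossover between fixed and M-dependent temperature remain open.

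## Methods

### Conventions

Finite and infinite ladders are treated together, using a scale L → ∞. For a finite ladder L = M. For the infinite ladder L is arbitrary, w ≡ 1, x ∈ (0,∞), y = LΔβ_eff, and terms referring to the bottom are dropped. We prove Theorem 2 in both settings.

Constants C do not depend on M, L or the level indices. With d_k = min(k, M−k), Eq. (3) gives |ln(c_{k+1}/c_k)| ≤ C/d_k. Summing this bound yields

$$|c_k/c_j-1|\le C(1+|j-k|)^C/d_k\qquad(0<j,k<M).\tag{10}$$

For a ≤ 1 and fixed t > 0, comparison with a linear birth process gives p_n ≤ Ce^{−n/C}. The probability of the direct path to n gives ln(1/p_n) ≤ C(1+n²). Both bounds are uniform in M and locally uniform in t. The sums in Eq. (2) may therefore be differentiated, and taken to M = ∞, term by term.

### Dual walk

The tail $F_n=\sum_{k\ge n}p_k$ satisfies

$$\dot F_n=J_n=\frac{c_n}{1-q}\big[F_{n-1}-F_n+q(F_{n+1}-F_n)\big],\qquad F_0=1,\quad F_M=0.$$

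This is the backward equation of a walk that steps from n to n−1 at rate c_n/(1−q), and to n+1 at q times that rate (Siegmund duality [9]). Hence F_n(t) is the probability that this walk, started at n, reaches 0 before M and by time t.

The walk avoids M with probability h_n = (1−q^{M−n})/(1−q^M). Conditioned on this, its passage time is T_n = θ₁ + … + θ_n, where the times θ_k from k to k−1 are independent. This decomposition is standard; see, for example, Ref. [10]. Let f_n, μ_n and σ_n² be the density, mean and variance of T_n. Then

$$J_n=h_nf_n\ge0,\qquad p_n=(1-q)\sum_{k=n+1}^{M-1}q^{k-n-1}\frac{J_k}{c_k}+q^{M-1-n}p_{M-1}.\tag{11}$$

The second formula follows by iterating the definition of J_n.

Each θ_k contains its first holding time as an independent exponential summand of rate Dc_k. Calling this summand η for k = 1, we have

$$f_n(t)=Dc_1\,\mathbb P(T_n-\eta\le t<T_n).\tag{12}$$

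### Passage times

Consider the homogeneous walk, c ≡ 1, on its way from k to k−1. Let ℓ_j be the time it spends at j. The total U = Σℓ_j is the busy period of an M/M/1 queue. It has mean 1, variance D and a finite exponential moment.

The walk reaches j ≥ k with probability at most q^{j−k}. Once there, its total occupation time of j, even if it is never stopped, is exponential with mean 1. Thus 𝔼ℓ_j^r ≤ r! q^{j−k}.

By a time change, θ_k has the law of $\sum_{j<M}\ell_j/c_j$ conditioned on avoiding M. That event has probability at least 1 − q^{M−k}. Minkowski's inequality and Eq. (10) give

$$\|\theta_k\|_r\le C_r/c_k,\qquad c_k\mathbb E\theta_k=1+O(1/d_k),\qquad c_k^2\operatorname{Var}\theta_k=D+O(1/d_k).\tag{13}$$

Since also Var θ_k ≥ (Dc_k)^{−2}, we have $\sigma_n^2\asymp\sum_{k\le n}c_k^{-2}$. By the Marcinkiewicz–Zygmund inequality, every moment of (T_n−μ_n)/σ_n is uniformly bounded.

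Now let n/L → x. For a ≤ 1/2, Lyapunov's theorem gives a Gaussian limit. The variance is $\sigma_n^2\sim DL^{1-2a}\int_0^xv^{-2}$ for a < 1/2, and σ_n² ∼ D ln L for a = 1/2.

For 1/2 < a ≤ 1, each θ_k converges with its moments to its infinite-ladder version θ_k^∞. The terms with K < k ≤ n have total variance O(K^{1−2a}). So T_n−μ_n converges in law to Σ(θ_k^∞ − 𝔼θ_k^∞). By Eq. (13), $\mu_n^\infty-\int_1^nx^{-a}dx$ converges. For a = 1 it also gives μ_n − μ_n^∞ → τ(x) − ln x.

### Local limit

**Lemma 1.** *For each integer r ≥ 2, all n ≥ r+4 and j = 0, 1, 2,*

$$|f_n^{(j)}(t)|\le C_r\,\sigma_n^{-1-j}\,(1+|t-\mu_n|/\sigma_n)^{-r}.$$

*In the limits above, the standardized densities and their first two derivatives converge uniformly.*

*Proof.* Group the indices k ≤ n by residue modulo r+4. By Eq. (10), each group carries a share of Σc_k^{−2} that is bounded below. The characteristic function φ of (T_n−μ_n)/σ_n factorizes over the groups. Because of the exponential summands, each factor has modulus at most

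$$\prod_k\big[1+\omega^2/(Dc_k\sigma_n)^2\big]^{-1/2}\le(1+\omega^2/C)^{-1/2}.$$

Its derivatives are bounded by the moment estimate. Differentiating φ at most r times leaves at least four factors untouched, so these derivatives are O((1+|ω|)^{−4}). Fourier inversion gives the bound, and dominated convergence gives the limits. ∎

In particular, the pulse shape f exists.

### Entropy balance

The next lemma is a lattice form of the familiar split of an entropy rate into stretching and noise [11], together with a bound on the noise. Define

$$\psi(z)=(z-q)\ln z-(1-q)(z-1),\qquad e_n=c_n(p_{n-1}-p_n),$$

$$A_n=\dot p_n+(c_{n+1}-c_n)p_n,\qquad B_n=\frac{A_n^2}{c_np_n}.$$

**Lemma 2.** *For t > 0,*

$$\dot S=\sum_{n\ge0}(c_{n+1}-c_n)p_n+\sum_{n\ge1}N_n,\qquad N_n=\frac{c_np_n}{1-q}\,\psi\Big(\frac{p_{n-1}}{p_n}\Big),\tag{14}$$

$$e_n=(1-q)\sum_{k\ge n}q^{k-n}A_k,\qquad 0\le N_n\le C\sum_{k\ge n}q^{(k-n)/4}B_k.\tag{15}$$

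*Proof.* Equation (1) gives Ṡ = ΣJ_n ln(p_{n−1}/p_n) = Σ(e_n + N_n). Summation by parts yields Eq. (14). Next,

$$J_n=c_np_n+\frac{e_n}{1-q},\qquad J_{n+1}=c_{n+1}p_n+\frac{qe_{n+1}}{1-q}.$$

Thus e_n − qe_{n+1} = (1−q)A_n, with e_M = 0. Iteration gives the formula for e_n.

We have ψ = (z ln z − z + 1) + q(z − 1 − ln z) ≥ 0. For z ≥ q, the inequality ln z ≤ z−1 gives ψ ≤ (z−1)². Positivity of the currents means p_{n−1} ≥ qp_n, so N_n ≤ Ce_n²/(c_np_n). It also gives p_n ≥ q^{k−n}p_k, whence

$$|e_n|/\sqrt{p_n}\le\sum_{k\ge n}q^{(k-n)/2}|A_k|/\sqrt{p_k}.$$

The Cauchy–Schwarz inequality and Eq. (10) complete the proof. ∎

To estimate B_n we use a local form of Glaeser's inequality [12]. If 0 < p ≤ H and $s^2|\ddot p|\le H$ on [t−s, t+s], then

$$\dot p(t)^2/p(t)\le 9H/(4s^2).\tag{16}$$

This follows from Taylor's formula and the positivity of p at the times t ± s√(p(t)/H).

## Supplementary Materials

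**Proof of Theorems 1 and 2 for a < 1.**

Choose n₀ with μ_{n₀} ≤ t < μ_{n₀+1}. By Eq. (13), n₀/L → x. Put

$$c=c_{n_0},\qquad\sigma=\sigma_{n_0},\qquad W=c\sigma,\qquad z_n=(n_0-n)/W.$$

The width W is of order L^ν, with an extra factor √(ln L) at a = 1/2. Fix a window I = [x₋L, x₊L] with 0 < x₋ < x < x₊, and with x₊ < 1 for a finite ladder. All bounds below hold for times within σ of t.

At the ends of I, |μ_n−t|/σ_n exceeds a positive power of L. On the infinite ladder it exceeds a positive power of n everywhere beyond I. Markov's inequality and the monotonicity of F_n in n show that p_n = O((n+L)^{−r}) outside I, for every r. The rates are polynomially bounded, so Eq. (1) extends this to J_n and to time derivatives. Equation (16) extends it to B_n.

Inside I, we have c_n ≍ c, σ_n ≍ σ and 1 + |t−μ_n|/σ_n ≍ 1 + |z_n|. Lemma 1 and Eq. (11) give, for j ≤ 2,

$$\sigma J_n+W\sigma^j|\partial_t^jp_n|\le C(1+|z_n|)^{-2}.\tag{S1}$$

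Let ϕ be the standardized limiting density. For bounded z_n,

$$\sigma J_n=\phi(z_n)+o(1),\qquad Wp_n=\phi(z_n)+o(1),\qquad W\sigma\dot p_n=\phi'(z_n)+o(1).$$

Dominated convergence of Riemann sums now yields

$$\xi\sim\frac W{\int\phi^2},\qquad\sum J_n\sim c,\qquad\sum(c_{n+1}-c_n)p_n=\frac cL\Big[\frac{v'(x)}{v(x)}+o(1)\Big].\tag{S2}$$

For the Gaussian, ∫ϕ² = 1/√(4π). For a > 1/2, ∫ϕ² ∼ σ∫f². This proves the limits of ξ in Eq. (5).

Equations (S1) and (16) give B_n ≤ CcW^{−3}(1+|z_n|)^{−2}. By Eq. (15), N_n obeys the same bound. For a ≥ 1/2, therefore, ΣN_n = O(c/W²) = o(c/L). Hence y → −v′/v = −G′/G.

For a < 1/2 the noise contributes. At bounded z_n, Eq. (15) gives Wσe_n = ϕ′(z_n) + o(1), and so p_{n−1}/p_n → 1. Since ψ(1) = ψ′(1) = 0 and ψ″(1) = 1+q, dominated convergence gives

$$\sum N_n\sim\frac{Dc}{2W^2}\int\frac{\phi'^2}{\phi}=\frac{Dc}{2W^2}\sim\frac cL\,\frac1{2v^2\int_0^xv^{-2}}.$$

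Adding the stretching term in Eq. (S2) again gives y → −G′/G.

On the infinite ladder G ∝ x^ν. Taking x = 1 gives ε ∼ ν/L and the first three rows of Theorem 1. ∎

**Proof of Theorems 1 and 2 for a = 1.**

Here c_n ≍ d_n, σ_n ≍ 1 and |c_{n+1}−c_n| ≤ C. Let t − ln L → u. Lemma 1 and Eq. (11) give J_n → vρ_u and Lp_n → ρ_u when n/L tends to an interior point x. It remains to control the two ends and the noise.

*Decay rate.* A dual walk that has not yet passed from k to k−1 is at a site j ≥ k and must still pass through k. Hence ℙ(θ_k^∞ > t) is supermultiplicative in t. By Fekete's lemma it equals e^{−λ_k t+o(t)} for some λ_k.

On the infinite ladder, $\sum_{n<k}p_n=\mathbb P(T_k^\infty>t)$, so λ = inf λ_k. The bound θ_k^∞ ≤ CU/k shows that λ > 0. At q = 0, λ_k = b_k.

*Upper end.* Fix 0 < z < min(λ,1). The mean of exp[z(θ_k^∞−𝔼θ_k^∞)] is finite for each k. It is 1 + O(k^{−2}) for large k, because θ_k^∞ ≤ CU/k. Since μ_k^∞ = ln k + O(1),

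$$\mathbb P(T_k^\infty>t)\le Ck^ze^{-zt}.$$

To transfer this to finite M, build both dual walks from one homogeneous walk started at k ≤ M/4. Except with probability δ_M = O(e^{−M/C}), that walk reaches 0 within time M without visiting sites beyond M/2. On the visited sites, |1/c_j − 1/b_j| ≤ C/M. The two passage times then differ by at most C, so

$$\mathbb P(T_k^\infty>t+C)-\delta_M\le1-F_k(t)\le\mathbb P(T_k^\infty>t-C)+\delta_M.\tag{S3}$$

Equation (12) gives J_k ≤ Dc₁(1−F_k) ≤ C(k/L)^z. This bound is trivial for k > L/4.

*Lower end.* Any X ≥ 0 satisfies 𝔼e^{−R(X−𝔼X)} ≤ exp(R²𝔼X²/2). Because Σc_k^{−2} is bounded, Eq. (12) gives

$$J_k+F_k\le C_R\,e^{-R(\mu_k-t)}\qquad\text{for every }R>0.$$

On a finite ladder, μ_k − t ≥ C^{−1} ln[M/(M−k)] − C for k ≥ M/2. On the infinite ladder, μ_k − t = ln(k/L) + O(1). Inserting the bounds for both ends into Eq. (11), we obtain

$$Lp_n\le Cx^{z-1}(1+x)^{-4},\qquad J_{n+1}\le C(1+x)^{-3},\qquad x=(n+1)/L.\tag{S4}$$

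*Noise.* By Lemma 1, J_k and its first two derivatives are uniformly bounded. For the first few k this follows from the boundedness of the rates. Equation (11) then gives $p_n+|\ddot p_n|\le C/c_n$, and Eq. (16) gives B_n ≤ C/d_n².

At bounded distance from either end, the rates are bounded and the populations vanish by Eq. (S4). There, Eq. (16) gives B_n → 0. Hence ΣB_n → 0 by dominated convergence, and ΣN_n → 0 by Eq. (15).

*Limits.* Equation (S4) supplies integrable majorants for S − ln L, for ΣJ_n/L and for the stretching term. They converge to −∫ρ_u ln ρ_u, ∫vρ_u and ∫v′ρ_u, which proves Eq. (6). If λ > 1/2, we may take z > 1/2, and then LΣp_n² → ∫ρ_u² < ∞.

If λ ≤ 1/2, Eq. (S4) gives Σp_n² ≤ CL^{−2z} for every z < λ. Conversely, Eq. (S3) gives, for each fixed k,

$$\sum p_n^2\ge(1-F_k)^2/k\ge L^{-2\lambda_k+o(1)}.$$

Thus ξ = L^{2λ+o(1)}.

On the infinite ladder, v = x and ρ₀ = f(−ln x)/x. Therefore 1/ε ∼ L∫e^{−s}f ds and ∫ρ₀² = ∫e^s f² ds. This gives the last two rows of Theorem 1. ∎

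**Proof of Theorem 1 for a > 1.**

Equation (12) gives J_k ≤ Dc₁ at all times. Hence p_n ≤ C/c_n + q^{M−1−n} for n ≥ 1. The probability outside the top K and bottom K levels is then at most

$$C(K^{1-a}+M^{1-a}\ln M+q^K).$$

For a fixed large K and all large M, this is below 1/2. The Cauchy–Schwarz inequality gives ξ ≤ 8K. ∎

**Upper bound on the exponent.**

Let ρ be the step density equal to p_n on [n, n+1), and let m be its mean. Then ∫ρ(x)(3m−x)₊dx ≥ 2m. The Cauchy–Schwarz inequality gives 4m² ≤ 9m³/ξ, so ξ ≤ 9m/4.

The exponential density maximizes the entropy at given mean, so S ≤ 1 + ln m. Therefore liminf m dS/dm ≤ 1. Since ε = dS/dm, Eq. (4) follows. ∎

**Scaling function of the unidirectional model.**

For b_n = n, substitution confirms the classical geometric solution of the infinite ladder,

$$F_n=\vartheta^n,\qquad\vartheta=\frac{1-e^{-t}}{1-qe^{-t}}.$$

This is a Gibbs state with ϑ = e^{−ε}, which gives the first half of Eq. (9). It also shows that λ = 1 and that f is the derivative of exp[−(1−q)e^{−s}].

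For v = sin(πx)/π, put r = tan(πx/2), so that τ = ln(2r/π). Under ρ_u, the variable r has density ζe^{−ζr}. Thus

$$\int\rho_u^2\,dx=\frac\pi2\int_0^\infty\zeta^2e^{-2\zeta r}(1+r^2)\,dr=\frac\pi8\Big(2\zeta+\frac1\zeta\Big).$$

Together with v = 2r/[π(1+r²)] and v′ = (1−r²)/(1+r²), this gives Eq. (7).

The quantity 2y/π is the mean of r − 1/r under a weight proportional to re^{−ζr}/(1+r²). Its ζ-derivative is −Cov(r, r−1/r) < 0. Moreover, y ∼ −πζ/2 as ζ → ∞, and y ∼ π/[2ζ ln(1/ζ)] as ζ → 0. So g is a function of y on the whole real line, Eq. (8) holds, and the limiting entropy has a unique maximum.

Times outside the scaling window do not affect the maxima. Indeed, F_n increases with t. For any δ > 0 and sufficiently large |t − ln M|, all but δ of the probability therefore lies on δM levels. There,

$$\xi\le\delta M/(1-\delta)^2,\qquad S\le\ln M+(1-\delta)\ln\delta+\ln2.$$

At q = 0, starting in level 1 deletes θ₁ from each T_n. The proof for a = 1 is unchanged, with θ₂ in the role of η. The infinite ladder is now a Yule process with two founders, so r has density ζ²re^{−ζr}. This is not exponential for any ζ. It gives ∫ρ_u² = (π/8)(ζ + 3/ζ), with minimum √3π/4.

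**The unidirectional model after the peak.**

Let q = 0 and n₁ = ⌊M/2⌋. The difference c_{n+1}−c_n is nonnegative for n < n₁ and is never below −1. Lemma 2 therefore gives

$$\beta_{\rm eff}\Delta\le F_{n_1}\Big/\sum_nJ_n.\tag{S5}$$

For m = M−n ≤ M/2, we have μ_n = ln(M²/m) + O(1) and σ_n = O(1). By Chebyshev's inequality, there is a C₁ such that |T_n − η − ln(M²/m)| ≤ ln C₁ with probability at least 1/2. Put t₁ = ln(8C₁M) and fix a large K.

*Times t ≤ t₁.* A sum of independent exponential variables has a log-concave distribution function, so J_n/F_n decreases with t. At t₁ this ratio is bounded below for M/4 ≤ n ≤ n₁, by the limit of J_n. Hence ΣJ_n ≥ MF_{n₁}/C, and β_effΔ ≤ C/M.

*Times t₁ ≤ t ≤ 2 ln M + K.* Put Λ = M²e^{−t}, so that e^{−K} ≤ Λ ≤ M/(8C₁). Since 1/2 ≤ c₁ ≤ 1, Eq. (12) gives J_n ≥ Λ/(4C₁m) for C₁Λ ≤ m ≤ M/2. Therefore

$$\sum_nJ_n\ge\frac\Lambda{4C_1}\ln\frac M{2C_1\Lambda+2}.$$

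The right side diverges uniformly in this range. The bound (S5) thus tends to zero.

Consequently, β_eff ≥ β₀ > 0 forces t > 2 ln M + K for large M. Chebyshev's inequality then gives p_{M−1} ≥ 1 − C/K². As K is arbitrary, the second half of Eq. (9) follows. ∎

**The bidirectional model.**

Set the downward rate to 1 and q = e^{−κ/M}, where κ = 10 in Ref. [1]. The currents obey $\dot J_n=J_{n-1}-(1+q)J_n+qJ_{n+1}$, with J₀ = J_M = 0 and J_n(0) = δ_{n1}. Hence

$$J_n=\frac2M\,q^{(1-n)/2}\sum_{k=1}^{M-1}\sin\frac{\pi k}M\,\sin\frac{\pi kn}M\,e^{-\Omega_kt},\qquad\Omega_k=1+q-2\sqrt q\cos\frac{\pi k}M.$$

Here M²Ω_k ≥ k²/C and M²Ω_k → ω_k = π²k² + κ²/4. Use $F_n=h_n-\int_t^\infty J_n$ and set t = M²s with s > 0. Dominated convergence gives Mp_n → ρ and M³ṗ_n → ∂_sρ, uniformly in x = n/M, where

$$\rho=\frac{\kappa e^{\kappa x}}{e^\kappa-1}+\partial_x\Big[e^{\kappa x/2}\sum_{k\ge1}\frac{2\pi k}{\omega_k}\sin(\pi kx)\,e^{-\omega_ks}\Big].$$

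This is the strictly positive transition density of reflected Brownian motion with drift. It follows that

$$\frac\xi M\to\frac1{\int\rho^2},\qquad y\to\frac{\int(\partial_s\rho)\ln\rho}{\int x\,\partial_s\rho}.$$

The last denominator is an integral of first-passage densities of the dual motion, and is positive. This proves the data collapse.

At fixed t and M → ∞, the walk is symmetric, with p_n = e^{−2t}[I_n(2t) + I_{n+1}(2t)] in terms of modified Bessel functions. These populations decrease with n and have second moment O(t). So p_n ≤ Ct^{−1/2}(1+n/√t)^{−3} for t ≥ 1. With this majorant, the local central limit theorem gives

$$\xi\sim\sqrt{2\pi t},\qquad\sum J_n=p_0\sim(\pi t)^{-1/2},\qquad S=\tfrac12\ln t+\text{const}+o(1).$$

After reflection about n = −1/2, the evolution is a convolution on ℤ. The functional Ṡ = Σ(p_{n−1}−p_n) ln(p_{n−1}/p_n) is convex and translation invariant, so it cannot increase with t. Concavity of S then implies Ṡ ∼ 1/(2t). Hence εξ → π/√2. ∎
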